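# Alexandrov-type rigidity on rotational supports beyond the slope condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Li and C. Xia proved that embedded minimal capillary hypersurfaces on a rotational support are horizontal slices, assuming a slope condition and a two-point inequality for the profile. We prove rigidity without either hypothesis, in every dimension and for every angle, on a class of supports containing paraboloids, convex hyperboloids and prolate half-ellipsoids. In this class the only exceptions are tilted flat balls in round spheres. On a second class, containing the half-catenoid, we classify all embedded capillary hypersurfaces of constant mean curvature $H\le0$. As a consequence, each part of the Li–Xia theorem holds under weaker hypotheses.

## 1. Introduction

### Setting

Let $n\ge2$. Write $x=(y,z)\in\mathbb R^n\times\mathbb R$ and $e=e_{n+1}$. For a positive $\rho\in C^2([0,L))$ put
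$$M=\{|y|\le\rho(z),\ 0\le z<L\},\qquad S=\{|y|=\rho(z),\ 0\le z<L\}.$$
No completeness is assumed. The *slices* are $D_t=M\cap\{z=t\}$. Set
$$\phi=\arctan\rho',\qquad f=\sin\phi,\qquad p=\cos\phi,\qquad \omega=y/|y|.$$
The outer normal of $S$ is $N=(p\,\omega,-f)$, and the upward unit tangent to a meridian is $T=(f\omega,p)$. The principal curvatures along meridians and parallels, and the mean curvature, are
$$\kappa_1=-f'(z),\qquad \kappa_2=p/\rho,\qquad H_S=\kappa_1+(n-1)\kappa_2 .$$

Throughout, $\Sigma$ is a smooth, compact, connected, embedded hypersurface with interior in $\operatorname{int}M$. Its boundary $\Gamma$ is nonempty and lies in $S\cap\{z>0\}$, where $\Sigma$ meets $S$ transversally. Disconnected hypersurfaces are treated componentwise.

The hypersurface $\Sigma$ divides $M$ into two parts. Let $\Omega$ be the closure of the part that does not contain the points higher than $\max_\Sigma z$, and let $W=\Omega\cap\partial M$. Either $D_0\subset W$ or $W\subset S$. We call $\Sigma$ *essential* in the first case (it is homologous to $D_0$) and *null* in the second.

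Let $\nu$ be the normal of $\Sigma$ pointing out of $\Omega$, and let $H=\operatorname{div}_\Sigma\nu$. We call $\Sigma$ *$\theta$-capillary* if the interior angle of $\Omega$ along $\Gamma$ is the constant
$$\gamma=\pi-\theta\in(0,\pi).$$
This is the convention of [1].

### Previous results

Let $\ell_\theta=\sup\{t:\rho'(t)<-\cot\theta\}$, with $\sup\emptyset=0$. Put $A_\theta=\rho^{n-1}(p+f\tan\theta)$ and $B_\theta=\rho^{n-1}(p-f\tan\theta)$. Consider the following conditions.

- **(S)** There are no $0<a<b<L$ with $\rho'(a)>-\cot\theta>\rho'(b)$.
- **(P)** $A_\theta(b)<B_\theta(a)$ whenever $0<a<b<\ell_\theta$.

The strongest result I know for general rotational supports is the following.

**Theorem (C. Li–Xia [1, Theorem 1.1]).** *Assume (S), and let $\Sigma$ be minimal and $\theta$-capillary. Then $\Sigma$ is a slice if (i) $\Sigma$ is essential, or (ii) $\theta=\pi/2$, or (iii) $\theta\ne\pi/2$ and (P) holds.*

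They show that (S) cannot simply be omitted, using tilted flat balls in a round sphere. When $\rho'>0$, they also show that (P) holds for all obtuse angles exactly when $H_S\le0$ [1, Proposition B.1]. Their model case is the half-catenoid.

Other results concern special supports or angles. Ros and Souam [2] treated capillary hypersurfaces in a ball with boundary in a hemisphere. López and Pyo [3] treated surfaces with $H\le0$ in cones of $\mathbb R^3$. The free boundary case in rotational domains is studied in [4, 5]. Eichmair and Koerber [6] classified stable minimal capillary surfaces with angle near $0$ or $\pi$ on complete embedded minimal supports of finite total curvature.

### New results

Let $I\subset(0,L)$ be an open interval on which $\rho$ is smooth and $\rho'>0$. We say that the profile is

- **prolate on $I$** if $\kappa_1$ is nonincreasing and $\kappa_1\le\kappa_2$ on $I$;
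- **flared on $I$** if $\rho''\ge0$ on $I$, and either $\rho H_S$ is nonincreasing on $I$ or $H_S\le0$ on $I$.

A *zone* is the part of $S$ between two distinct heights. It is *spherical* if it lies in a round sphere.

**Theorem A.** *Let the profile be prolate on $I$, and let $\Sigma$ be minimal and $\theta$-capillary with $z(\Sigma)=[a,b]\subset I$. Then either $\Sigma$ is a slice, or the zone $S\cap\{a\le z\le b\}$ is spherical and $\Sigma$ is a flat round ball.*

**Theorem B.** *Let the profile be flared on $I$, and let $\Sigma$ be $\theta$-capillary with constant mean curvature $H\le0$ and $z(\Sigma)\subset I$. Then $\theta>\pi/2$, and $\Sigma$ is a slice or a spherical cap bounded by a parallel of $S$.*

These give a strengthening of every part of the Li–Xia theorem. It uses the following condition, which is vacuous when (S) holds.

- **(S′)** Whenever $0<a<b<L$ and $\rho'(a)>-\cot\theta>\rho'(b)$, the profile is prolate on $(a,b)$ and the zone between $a$ and $b$ is not spherical.

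**Theorem C.** *Assume (S′), and let $\Sigma$ be minimal and $\theta$-capillary. Then $\Sigma$ is a slice in each of these cases:*

1. *$\Sigma$ is essential.*
2. *$\theta\le\pi/2$.*
3. *$\theta>\pi/2$ and one of the following holds: condition (P); the profile is flared on $(0,\ell_\theta)$; the profile is prolate without spherical zones on $(0,\ell_\theta)$.*

### Examples

Where $\rho'>0$ we may use $r=\rho(z)$ as the variable. The function $p(r)\in(0,1)$ determines $S$ up to vertical translation, through $dz/dr=p/\sqrt{1-p^2}$. Moreover,
$$\kappa_1=p_r,\qquad \kappa_2=p/r,\qquad (rH_S)_r=r^{1-n}(r^np_r)_r. \tag{1}$$

Thus the profile is prolate if $p$ is positive and concave on an interval $(0,r_1)$. This covers every graph $z=g(r)$ with $g'$ positive and concave on $(0,\infty)$, cut off at any height above its vertex. Examples are $z=cr^m$ for $1\le m\le2$, and the hyperboloids $z=c\sqrt{1+r^2}$. It also covers the half-ellipsoids $z=-c\sqrt{1-r^2}$ with $c\ge1$, for which $p=cr/\sqrt{1+(c^2-1)r^2}$.

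On the paraboloid, (S) fails whenever a $\theta$-capillary slice exists, because $\rho''<0$. Condition (P) fails for every obtuse angle, because $\ell_\theta=\infty$ and $A_\theta(b)\to\infty$. Theorem A nevertheless gives rigidity at all angles.

Flared profiles include the whole all-angle class $H_S\le0$ of [1], where Theorem B extends the classification from $H=0$ to $H\le0$. They also include supports with $H_S>0$, such as cones and $p=c_0+c_1r^{-m}$ with $c_0,c_1>0$ and $0<m\le n-1$.

Section 6 shows that none of the three inequalities assumed in Theorem A can be dropped, and that the constant $1$ in $\kappa_1/\kappa_2\le1$ is optimal. We do not claim that the hypotheses are necessary, and we do not treat $H>0$.

### Methods

Theorem A uses the weighted Reilly formula of J. Li and Xia [7] and a mixed boundary value problem, as in Jia–Xia–Zhang [8]. Guimarães [9] used these tools for $H>0$ with a general sub-static weight $V$, and isolated the boundary term $\tan\gamma\int_\Gamma V-\int_WH_SV$.

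The new point is the choice $V=f(z)$. For this weight, the two curvature conditions defining a prolate profile give the signs needed in the Reilly formula. The boundary term becomes a multiple of the vertical flux of $\Sigma$, which is zero.

Theorem B rests on a monotonicity formula built from the spheres orthogonal to $S$. For a cone it reduces to the classical monotonicity formula.

## 2. Preliminaries

Let $\mu$ and $\eta$ be the outer conormals of $\Gamma$ in $\Sigma$ and in $W$. Then
$$\mu=\sin\gamma\,N+\cos\gamma\,\eta,\qquad \nu=-\cos\gamma\,N+\sin\gamma\,\eta. \tag{2}$$

The next lemma is the height argument of [1], applied also at the lowest point of a null hypersurface. Note that $\cot\gamma=-\cot\theta$.

**Lemma 1.** *Let $\Sigma$ be minimal and $\theta$-capillary, but not a slice, and let $z(\Sigma)=[a,b]$. Then $a<b$ and $\rho'(b)<\cot\gamma$. Moreover $\rho'(a)>\cot\gamma$ if $\Sigma$ is essential, and $\rho'(a)>-\cot\gamma$ if $\Sigma$ is null.*

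*Proof.* If $a=b$, the interior of $\Sigma$ is open and closed in the interior of $D_a$, so $\Sigma=D_a$. Hence $z$ is a nonconstant harmonic function on $\Sigma$. Its extrema lie on $\Gamma$. By Hopf's lemma, $\langle\mu,e\rangle>0$ at a maximum and $\langle\mu,e\rangle<0$ at a minimum.

At a maximum, $\eta=T$. At a minimum, $\eta=T$ if $\Sigma$ is essential and $\eta=-T$ if it is null. When $\eta=\pm T$, (2) gives $\langle\mu,e\rangle=p\sin\gamma\,(\pm\cot\gamma-\rho')$. ∎

Suppose now that $H$ is constant and $W\subset S$. Since $\Delta_\Sigma z=-H\langle\nu,e\rangle$, the divergence theorem on $\Sigma$ and on $\Omega$ gives
$$\int_\Gamma\langle\mu,e\rangle=-H\int_\Sigma\langle\nu,e\rangle=-H\int_Wf.$$
Also $\int_\Gamma\langle\eta,e\rangle=\int_W\Delta_Sz=\int_WH_Sf$. With (2) we obtain the flux identity
$$\sin\gamma\int_\Gamma f=\int_W(H+\cos\gamma\,H_S)\,f. \tag{3}$$

## 3. Proof of Theorem A

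Assume that $\Sigma$ is not a slice. Lemma 1 gives $0<\rho'(b)<\cot\gamma$, so $\gamma<\pi/2$.

### Step 1. Closing the support below $\Sigma$

Choose $z_0\in I$ with $z_0<a$, and let $r_0=\rho(z_0)$. By (1), the function $\delta=p-rp_r$ is nonnegative, and $\delta_r=-rp_{rr}\ge0$.

For small $\varepsilon>0$, let $\chi$ be a smooth nondecreasing function that is $0$ for $r\le r_0-\varepsilon$ and $1$ for $r\ge r_0$. Define
$$\tilde p(r)=r\left(\frac{p(r_0)}{r_0}+\int_r^{r_0}\frac{\chi(t)\delta(t)}{t^2}\,dt\right).$$
Since $(p/r)_r=-\delta/r^2$, we have $\tilde p=p$ for $r\ge r_0$. On $(0,r_0]$ we have $0<\tilde p\le p(r_0)+O(\varepsilon)<1$. Furthermore,
$$\tilde p-r\tilde p_r=\chi\delta\ge0,\qquad \tilde p_{rr}=-(\chi\delta)_r/r\le0 .$$
Near $r=0$, the function $\tilde p$ is a positive multiple of $r$.

So $\tilde p$ defines a prolate support that agrees with $S$ above height $z_0$ and closes up smoothly in a spherical cap. Replace $S$ by this support, and redefine $M$, $\Omega$ and $W$ accordingly. This changes neither $\Sigma$ nor its contact angle.

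Now $\partial\Omega$ consists of two smooth faces, $\Sigma$ and $W\subset S$, meeting at the angle $\gamma$. In particular, (3) holds.

Regard $f=f(z)$ as a function on $\Omega$. It is positive and smooth, being affine in $z$ near the pole. It satisfies
$$f''=-\kappa_1'\ge0\ \text{ in }\Omega,\qquad \partial_Nf=-ff'=\kappa_1f\ \text{ on }W. \tag{4}$$

### Step 2. A mixed boundary value problem

Let $d=\operatorname{dist}(\cdot,\Gamma)$.

**Lemma 2.** *There are $\alpha\in(0,1)$ and a function $\psi\in C^1(\Omega)\cap C^\infty(\Omega\setminus\Gamma)$ on the compact region $\Omega$ such that $|\nabla^2\psi|\le Cd^{\alpha-1}$ and*
$$\operatorname{div}(f^2\nabla\psi)=0\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\Sigma,\qquad f\,\partial_N\psi=1\ \text{ on }W. \tag{5}$$

*Proof.* The Lax–Milgram theorem gives a weak solution in $H^1$. It is smooth up to the boundary away from $\Gamma$.

Choose a smooth function $\psi_0$ with $\psi_0=0$ and $\nabla\psi_0=-\nu/(f\cos\gamma)$ on $\Sigma$. By (2), $f\partial_N\psi_0=1$ on $\Gamma$. Put $v=\psi-\psi_0$ and $\mathcal L=f^{-2}\operatorname{div}(f^2\nabla\,\cdot\,)$. Then $v=0$ on $\Sigma$, and $\mathcal Lv$ is smooth on $\Omega$. The Neumann datum $\partial_Nv$ is smooth on $W$ and vanishes on $\Gamma$.

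Near $\Gamma$ use the coordinates
$$x=q-d\,\big(\cos\vartheta\,\eta(q)+\sin\vartheta\,N(q)\big),\qquad q\in\Gamma .$$
We have $\vartheta=O(d)$ on $W$ and $\vartheta=\gamma+O(d)$ on $\Sigma$. Since $\gamma<\pi/2$, we can choose $\alpha\in(0,1)$, $\lambda>1+\alpha$ and $\tau>0$ with $\lambda\gamma+\tau<\pi/2$. The function $\Phi=d^{1+\alpha}\cos(\lambda\vartheta+\tau)$ belongs to $H^2$ near $\Gamma$ and satisfies
$$\mathcal L\Phi=\big((1+\alpha)^2-\lambda^2\big)d^{\alpha-1}\cos(\lambda\vartheta+\tau)+O(d^\alpha),$$
$$\partial_N\Phi=\lambda\sin\tau\;d^\alpha+O(d^{1+\alpha})\quad\text{on }W.$$
Hence there are $c,d_0>0$ such that, for $d\le d_0$, we have $\Phi\ge cd^{1+\alpha}$ and $\mathcal L\Phi\le-cd^{\alpha-1}$ in $\Omega$, and $\partial_N\Phi\ge cd^\alpha$ on $W$.

For large $C$, the functions $\pm v-C\Phi$ are therefore weak subsolutions in $\Omega\cap\{d<d_0\}$. They have nonpositive Neumann data on $W$, and they are nonpositive on $\Sigma$ and on $\{d=d_0\}$. Testing with their positive parts gives $|v|\le C\Phi\le Cd^{1+\alpha}$.

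For a fixed small $c_1>0$ and $x$ near $\Gamma$, the ball $B(x,c_1d(x))$ meets at most one face. Rescale this ball to unit size and divide $v$ by $d(x)^{1+\alpha}$. The rescaled function is uniformly bounded. The right-hand side and the Neumann datum are uniformly bounded in $C^2$, the latter because $\partial_Nv$ vanishes on $\Gamma$. The interior, Dirichlet and Neumann Schauder estimates [10, Chapter 6] give $|\nabla v|\le Cd^\alpha$ and $|\nabla^2v|\le Cd^{\alpha-1}$. ∎

In particular, along $\Gamma$,
$$\nabla\psi=-\frac{\nu}{f\cos\gamma},\qquad \nabla^S\psi=-\frac{\tan\gamma}{f}\,\eta. \tag{6}$$

### Step 3. The integral identity

We derive the case of the formula of [7] that we need. Put
$$Q=\nabla^2(f\psi)-\psi\nabla^2f=f\nabla^2\psi+df\otimes d\psi+d\psi\otimes df,\qquad P=Q(f^2\nabla\psi,\cdot).$$
By (5), $\operatorname{tr}Q=0$. Differentiating the first expression for $Q$ gives
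$$\operatorname{div}Q=d(\operatorname{tr}Q)+(\Delta f)\,d\psi-\nabla^2f(\nabla\psi,\cdot).$$
The symmetric part of $\nabla(f^2\nabla\psi)$ is $fQ$. As $f$ depends only on $z$, it follows that
$$\operatorname{div}P=f|Q|^2+f^2f''|\nabla_y\psi|^2. \tag{7}$$

Let $h_\Sigma$ and $h_S$ be the second fundamental forms with respect to $\nu$ and $N$.

*On $\Sigma$* we have $\nabla\psi=\psi_\nu\nu$, so
$$Q|_{T\Sigma}=f\psi_\nu\,h_\Sigma. \tag{8}$$
Since $Q$ is traceless, $Q(\nu,\nu)=-f\psi_\nu H=0$. Thus $P(\nu)=0$.

*On $W$* we have $f^2\nabla\psi=fN+f^2\nabla^S\psi$. Using $\operatorname{tr}Q=0$ and $f\psi_N=1$, we get
$$fQ(N,N)=-f^2(\Delta_S\psi+H_S\psi_N)-2f\langle\nabla^Sf,\nabla^S\psi\rangle=-\operatorname{div}_S(f^2\nabla^S\psi)-fH_S .$$
For $X$ tangent to $S$,
$$Q(X,N)=X(f\psi_N)-f\,h_S(X,\nabla^S\psi)+(\partial_Nf)\,X\psi .$$
The first term vanishes, and $\partial_Nf=\kappa_1f$ by (4). Write $\nabla^\parallel\psi$ for the component of $\nabla^S\psi$ tangent to the parallels. Then
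$$P(N)=-\operatorname{div}_S(f^2\nabla^S\psi)-fH_S-f^3(\kappa_2-\kappa_1)|\nabla^\parallel\psi|^2 .$$

Integrate (7) over $\Omega\cap\{d>\varepsilon\}$ and let $\varepsilon\to0$. By Lemma 2, the face $\{d=\varepsilon\}$ contributes $O(\varepsilon^\alpha)$. By (6) and the continuity of $\nabla\psi$,
$$-\int_{W\cap\{d>\varepsilon\}}\operatorname{div}_S(f^2\nabla^S\psi)\longrightarrow\tan\gamma\int_\Gamma f.$$
Therefore
$$\int_\Omega\Big(f|Q|^2+f^2f''|\nabla_y\psi|^2\Big)+\int_Wf^3(\kappa_2-\kappa_1)|\nabla^\parallel\psi|^2=\tan\gamma\int_\Gamma f-\int_WfH_S. \tag{9}$$

The right side is zero by (3) with $H=0$. Every term on the left is nonnegative. Hence
$$Q=0\ \text{ in }\Omega\setminus\Gamma,\qquad (\kappa_2-\kappa_1)|\nabla^\parallel\psi|^2=0\ \text{ on }W. \tag{10}$$
By continuity, the second equation also holds on $\Gamma$.

### Step 4. Conclusion

By (6), $\psi_\nu\ne0$ near $\Gamma$. So (8) and (10) give $h_\Sigma=0$ near $\Gamma$. The interior of $\Sigma$ is connected and real analytic, so $\Sigma$ lies in a hyperplane $\Pi$. This hyperplane is not horizontal, because $a<b$.

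For $t\in(a,b)$, the set $\Sigma\cap\{z=t\}$ is a nonempty compact subset of the affine space $\Pi\cap\{z=t\}$, which has dimension $n-1\ge1$. It has a relative boundary point, and such a point lies on $\Gamma$.

By Sard's theorem, almost every $t\in(a,b)$ is a regular value of $z|_\Gamma$. At a point of $\Gamma$ at such a height, $\eta\ne\pm T$, so $\nabla^\parallel\psi\ne0$ by (6). Then (10) gives $\kappa_1(t)=\kappa_2(t)$.

By continuity, $\kappa_1=\kappa_2>0$ on $[a,b]$, so this zone lies in a round sphere. The closed $(n-1)$-manifold $\Gamma$ is contained in the intersection of that sphere with $\Pi$, and hence equals it. Thus $\Sigma$ is a flat round ball. ∎

## 4. Proof of Theorem B

Let $z(\Sigma)=[a,b]$, and choose $z_0,z_1\in I$ with $z_0<a$ and $b<z_1$.

We first modify $S$ away from $\Sigma$. Multiply $p_r\le0$ by a smooth cutoff compactly supported in $\rho(I)$. Choose the cutoff equal to $1$ on $[\rho(z_0),\rho(z_1)]$, nondecreasing before this interval and nonincreasing after it. Integrating gives a new function $p:(0,\infty)\to(0,1)$ that agrees with the old one on this interval.

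We may therefore assume that $\rho$ is increasing and convex, and that $S$ is conical near a vertex on the axis and conical near infinity. If $\rho H_S$ was nonincreasing, then by (1) it remains nonincreasing up to height $z_1$.

### Step 1. Comparison with caps

For each height $t$ above the vertex, put
$$\beta(t)=\gamma+\phi(t)-\pi/2\in(-\pi/2,\pi).$$
Let $C_t$ be the rotational spherical cap with boundary $\partial D_t$ whose normal is $(\sin\tau\,\omega,\cos\tau)$, with $\tau$ running from $\beta(t)$ on the boundary to $0$ on the axis. If $\beta(t)=0$, let $C_t=D_t$. The cap meets $S$ at the angle $\gamma$ and has mean curvature
$$H_t=n\sin\beta(t)/\rho(t).$$

The interior of $C_t$ lies in $\operatorname{int}M$. Indeed, its meridian, traversed from the boundary to the axis, has tangent $(-\cos\tau,\sin\tau)$. The inner product of this vector with the normal $N$ at height $t$ is $-\cos(\tau-\phi(t))$. This is negative, because $\tau-\phi(t)$ lies between $\gamma-\pi/2$ and $-\phi(t)$. So the cap lies inside the cone tangent to $S$ along $\partial D_t$, and this solid cone lies in $M$ by convexity of $\rho$.

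Let $\Omega_t$ be the compact region cut off by $C_t$. As both ends of $S$ are conical, $\Omega_t$ shrinks to the vertex as $t$ decreases and exhausts $M$ as $t\to\infty$. Let $t_-\le t_+$ be the least and greatest $t$ for which $C_t$ meets $\Sigma$. By continuity, $\Omega\subset\Omega_{t_+}$. If $\Sigma$ is essential, then also $\Omega_{t_-}\subset\Omega$.

At a contact point of two such nested regions, the normals of $\Sigma$ and the cap agree. For a contact point on $S$ this follows from (2), since the wetted regions are nested and the angles are equal. In coordinates flattening $S$ near such a point, the two hypersurfaces are ordered graphs over the same half-ball. So the strong maximum principle applies at interior contact points, and Hopf's lemma applies at boundary contact points.

Suppose from now on that $\Sigma$ is none of the $C_t$. Then
$$H_{t_+}<H\le0,\qquad\text{and}\qquad H<H_{t_-}\ \text{ if $\Sigma$ is essential}.$$
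The first inequality gives $\beta(t_+)<0$, and hence $\gamma<\pi/2$. Since $\beta$ and $\rho$ are nondecreasing, it also gives $H_{t_-}\le H_{t_+}<H$. Thus $\Sigma$ is null, and $\Omega\subset\{a\le z\le b\}$.

If $H_S\le0$ on $[a,b]$, this contradicts (3), whose left side is positive. It remains to reach a contradiction when $\rho H_S$ is nonincreasing.

### Step 2. The orthogonal foliation

Parametrize the meridian by arclength $s$ from the vertex, and denote $d/ds$ by a dot. Put $k=\dot\phi=-\kappa_1\ge0$. The sphere orthogonal to $S$ along the parallel with parameter $s$ has radius $R=\rho/f$ and centre $\zeta e$, where $\zeta=z(s)-Rp$. With $c=\rho k/f^2\ge0$, direct differentiation gives
$$\dot\zeta=c,\qquad \dot R=1-cp,\qquad \dot p=-\frac{cf^2}{R},\qquad \dot c=\frac cR+\frac{\rho\dot k}{f^2}-\frac{2c^2p}{R}. \tag{11}$$

Fix $x\in M$ other than the vertex, and let $s_x$ be the parameter of the parallel at the height of $x$. On $(0,s_x]$ consider $G(s)=|x-\zeta e|-R$. We have $G(0+)>0\ge G(s_x)$. At a zero of $G$ put
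$$\sigma=\frac{x-\zeta e}{R},\qquad w=\langle\sigma,e\rangle-p,\qquad u=1+cw .$$
Here $w\ge0$ because $s\le s_x$, and (11) gives $\dot G=-u\le-1$. So $G$ has exactly one zero $s(x)$.

By the implicit function theorem, $s$ is a smooth function of $x$ with $\nabla s=\sigma/u$. We regard $\rho,f,p,k,c,R$ as functions on $M$ through $s(x)$. On $S$ we have $\sigma=T$, $w=0$ and $u=1$.

### Step 3. A monotonicity formula

Let $Z=u\sigma$, so that $Zs=1$. For $X\perp\sigma$,
$$\nabla_X\sigma=\frac XR,\qquad Xu=\frac cR\langle X,e\rangle,\qquad \nabla_Z\sigma=\frac cR\big(\langle\sigma,e\rangle\sigma-e\big).$$
It follows that
$$\langle\nabla_XZ,\sigma\rangle+\langle\nabla_\sigma Z,X\rangle=0,\qquad \langle\nabla_XZ,X\rangle=\frac uR|X|^2 .$$
Using (11), we also find
$$Zw=\frac cR\,w(w+2p),\qquad Zu=w\Big(\frac{cu}{R}+\frac{\rho\dot k}{f^2}\Big).$$

Define $Y=\rho^{1-n}Z$. The symmetric part of $\rho^{n-1}\nabla Y$ has the eigenvalue $u/R$ on $\sigma^\perp$, and the eigenvalue $\Lambda=(Zu)/u-(n-1)/R$ in the direction $\sigma$.

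Put $E=\Lambda+(n-1)u/R$. Since $c/R=k/f$ and $\frac{d}{ds}(\rho H_S)=-(nfk+\rho\dot k)$, we obtain
$$E=\frac wu\left(\frac{nc^2w}{R}-\frac1{f^2}\frac{d}{ds}(\rho H_S)\right).$$
Thus $E\ge0$ on $\Omega$, because for $x\in\Omega$ the parallel with parameter $s(x)\le s_x$ has height at most $b$. Taking traces,
$$\rho^{n-1}\operatorname{div}Y=E+\frac uR>0,\qquad \rho^{n-1}\operatorname{div}_\Sigma Y=\big(1-\langle\nu,\sigma\rangle^2\big)E+\frac{nu}{R}\langle\nu,\sigma\rangle^2\ge0. \tag{12}$$

On $S$, the field $Y=\rho^{1-n}T$ is tangent and satisfies $\operatorname{div}_SY=0$. Since $\Sigma$ is null, $\Omega$ avoids the vertex. The divergence theorem and (2) give
$$\int_\Sigma\operatorname{div}_\Sigma Y=H\int_\Sigma\langle Y,\nu\rangle+\cos\gamma\int_\Gamma\langle Y,\eta\rangle=H\int_\Omega\operatorname{div}Y\le0 .$$
By (12), $\langle\nu,\sigma\rangle\equiv0$ on $\Sigma$. But at a highest point of $\Gamma$ we have $\eta=\pm T=\pm\sigma$, so $\langle\nu,\sigma\rangle=\pm\sin\gamma\ne0$. This is a contradiction.

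Hence $\Sigma=C_t$ for some $t$. Finally, $H_t\le0$ forces $\beta(t)\le0$, so $\gamma<\pi/2$, that is, $\theta>\pi/2$. ∎

## 5. Proof of Theorem C

Suppose that $\Sigma$ is not a slice, and let $z(\Sigma)=[a,b]$.

In cases 1 and 2, Lemma 1 gives $\rho'(a)>-\cot\theta>\rho'(b)$. For a null hypersurface in case 2, this uses $-\cot\gamma\ge\cot\gamma$. The two inequalities persist when $[a,b]$ is slightly enlarged. So by (S′), the profile is prolate on an open interval containing $[a,b]$. Theorem A shows that the zone between $a$ and $b$ is spherical, contradicting (S′).

In case 3, $\Sigma$ is null by case 1, and $b<\ell_\theta$ by Lemma 1 and continuity of $\rho'$. If (P) holds, we contradict [1, Proposition 2.3], which states that under (P) every minimal $\theta$-capillary $\Sigma$ is essential. The other two alternatives contradict Theorems B and A with $I=(0,\ell_\theta)$. ∎

## 6. The hypotheses cannot be dropped

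**Proposition 3.** *For every $n\ge2$, there are non-flat embedded minimal capillary hypersurfaces on some supports of each of the following kinds.*

- *(a) Supports with $\kappa_1=\kappa_2$ constant, where $\rho'$ changes sign.*
- *(b) Supports with $\rho'>0$ and $\rho''>0$, hence $\kappa_1<\kappa_2$, that are arbitrarily $C^\infty$-close to the half-catenoid.*
- *(c) Supports with $\rho'>0$, $\kappa_1$ decreasing and $\kappa_1\le(1+\varepsilon)\kappa_2$, for any given $\varepsilon>0$.*

Part (b) also shows that the conditions on $H_S$ in Theorem B cannot be relaxed to $H_S\le\varepsilon$ or $(\rho H_S)'\le\varepsilon$.

*Proof.* Let $r=F(z)$ be a catenoid with neck at $z=0$. We allow vertical translations throughout.

(a) Intersect the catenoid with a concentric ball of radius larger than $F(0)$. By symmetry, the resulting band meets the sphere at the same angle along both boundary components.

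(b) Fix $0<a<b$ in the domain of $F$. For small $\gamma>0$, put $\rho=F+(z-a)(b-z)\lambda(z)$ near $[a,b]$, where $\lambda$ is the affine function determined by
$$\arctan\rho'(a)=\arctan F'(a)+\gamma,\qquad \arctan\rho'(b)=\arctan F'(b)-\gamma .$$
Cut off the perturbation outside a fixed neighbourhood of $[a,b]$ that is compact in $\{z>0\}$. Then $\lambda>0$ on $[a,b]$, and $\rho\to F$ smoothly as $\gamma\to0$. The band $\{r=F(z),\ a\le z\le b\}$ lies in $M$ and has interior contact angle $\gamma$ at both ends.

(c) Take $p(r)=r-(r-\tfrac12)^2$ on a short interval around $r=\tfrac12$, and let $t_0$ be the height corresponding to $r=\tfrac12$. By (1), the stated conditions hold. Moreover $\kappa_1-\kappa_2$ has a simple zero at $t_0$ and no other zero.

Let $B$ be the closed unit ball of $\mathbb R^n$. We work in Hölder spaces of functions invariant under the group $O(n-1)$ that fixes the $y_1$-axis. For $t$ near $t_0$ and small $v\in C^{2,\alpha}(B)$, put
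$$\Sigma_{t,v}=\{(\rho(t+v(y))\,y,\ t+v(y)):y\in B\}.$$
Define the smooth map
$$\mathcal F(t,v)=\big(H,\ \langle\nu,N\rangle+f(t)\big)\in C^{\alpha}(B)\times C^{1,\alpha}(\partial B).$$
Its zeros are embedded minimal capillary hypersurfaces, which are smooth by elliptic regularity. We have $\mathcal F(t,0)=0$ and
$$D_v\mathcal F(t,0)v=\big(-\rho(t)^{-2}\Delta v,\ \kappa_1(t)v-\kappa_2(t)\partial_rv\big).$$

This operator is Fredholm of index zero. At $t_0$ its kernel is spanned by $y_1$. Its $t$-derivative at $t_0$, applied to $y_1$, is a nonzero multiple of $(0,y_1)$. This is not in the range, since $\int_{\partial B}y_1(v-\partial_rv)=0$ for every harmonic $v$. The Crandall–Rabinowitz theorem [11] therefore gives zeros $(t_\tau,v_\tau)$ with $t_\tau\to t_0$ and $v_\tau=\tau y_1+o(\tau)$.

Suppose one of these hypersurfaces were flat, with $\tau\neq0$ small. Differentiating $\langle\nu,N\rangle$ along $\Gamma$ shows that $\eta$ is a principal direction of $S$. Since $\eta$ is close to $T$, it equals $T$ wherever $z\ne t_0$. Hence $z$ is constant on $\Gamma$, and therefore on the hypersurface. This contradicts $v_\tau=\tau y_1+o(\tau)$. ∎
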